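\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ol}{\overline}
\newcommand{\bu}{\mathbf u}
\newcommand{\bU}{\mathbf U}
\newcommand{\bb}{\mathbf b}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}
\newcommand{\bx}{\mathbf x}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Rotating convection without thermal diffusion: a short proof]
{A short proof of global well-posedness for a rapidly rotating convection model without thermal diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao, Guo and Titi proved that a three-dimensional model of rapidly rotating convection, at infinite Prandtl number and with no thermal diffusion, has a unique global weak solution for initial data in $L^6$. We give a short, self-contained proof. One contraction argument yields both existence and uniqueness, and the balance of temperature variance on each horizontal plane makes the solution global. No regularized system is needed. The argument also replaces the known double-exponential bound on the $L^6$ norm by a quadratic one, and shows that weak solutions depend continuously on their data. We recover as well the theorems of the same authors on strong solutions and on the vanishing diffusivity limit.
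\end{abstract}

\maketitle

\section{Introduction}

Convection in a rapidly rotating fluid layer organizes itself into tall, thin columns. Starting from the Boussinesq equations with the Coriolis force, and letting the Rossby number and the aspect ratio of the columns tend to zero together, one formally arrives at the reduced system of Sprague et al.~\cite{SJKW} (see also Julien and Knobloch~\cite{JK}). When the slow evolution of the mean temperature is neglected, it reads
\begin{align}
&w_t+\bu\cdot\nabla_h w+\psi_z=\frac{Ra}{Pr}\theta'+\Delta_h w, \label{m-1}\\
&\omega_t+\bu\cdot\nabla_h\omega-w_z=\Delta_h\omega, \label{m-2}\\
&\theta'_t+\bu\cdot\nabla_h\theta'+w\ol\theta_z=\frac1{Pr}\Delta_h\theta', \label{m-3}\\
&(\ol{\theta'w})_z=\frac1{Pr}\ol\theta_{zz}. \label{m-4}
\end{align}
Here $\nabla_h$ and $\Delta_h$ act on the horizontal variables $(x,y)$, and a bar denotes the horizontal mean. The horizontal velocity is $\bu=(-\psi_y,\psi_x)$, its vorticity is $\omega=\Delta_h\psi$, and $w$ is the vertical velocity. The temperature has mean $\ol\theta$ and fluctuation $\theta'$. The parameters $Ra$ and $Pr$ are the Rayleigh and Prandtl numbers.

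Cao, Guo and Titi have studied several versions of \eqref{m-1}--\eqref{m-4}. They obtained global well-posedness in \cite{CGT-2} after adding a weak vertical dissipation, and in \cite{CGT-3} at infinite Prandtl number. In \cite{CGT} they removed the thermal diffusion from the latter model, and proved that it still has a unique global weak solution for data in $L^6$. This theorem is our subject.

The proof in \cite{CGT} is, to our knowledge, the only one in the literature. It starts from the strong solutions of the diffusive model constructed in \cite{CGT-3}, bounds them successively in $L^2$, $L^3$ and $L^6$, and passes to the limit with the Aubin--Lions theorem. Uniqueness is a separate energy estimate in a negative Sobolev space, in the manner of Yudovich~\cite{Yu} and Larios et al.~\cite{LLT}, with six nonlinear terms. Both parts rest on a family of $L^p$ Fourier multipliers and on anisotropic fractional Sobolev embeddings.

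We treat the model as one scalar equation that is transported within horizontal planes, and we use three facts.
\begin{enumerate}
\item The velocity is the convolution of $\theta'$ with a kernel $K$, and scaling shows that $K$ and $\nabla_hK$ belong to $L^{6/5}$.
\item In the norm dual to $\|\phi\|_{6/5}+\|\nabla_h\phi\|_{6/5}$, the velocity and the source $w\ol\theta_z$ are therefore Lipschitz functions of $\theta'$ on balls of $L^6$. A single contraction then gives local existence and uniqueness.
\item The balance of $\ol{(\theta')^2}$ controls $\int_0^T|\ol\theta_z|^2\,dt$ by the data \emph{at almost every height}. This gives the global $L^6$ bound in one step.
\end{enumerate}
No result of \cite{CGT} or \cite{CGT-3} is assumed, and neither the Aubin--Lions theorem nor a Sobolev embedding enters the proof of the main theorem. The Marcinkiewicz theorem is used only after the unique global solution has been constructed, to read off the top-order regularity of the velocity.

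The ingredients have the following antecedents. The Fourier formulas for the velocity and the formula for $\ol\theta_z$ come from \cite{CGT-3}. The horizontal Lipschitz bound on the velocity was found in \cite{CGT}, by other means, and that paper also compares solutions in a horizontal dual norm. Our iteration is modeled on the theory of the Stokes--transport system, due to H\"ofer~\cite{Ho}, Mecherbet~\cite{Me}, Leblond~\cite{Le} and Mecherbet and Sueur~\cite{MS}. It is closest to that of Leblond, who contracts in a negative Sobolev norm. In that system there is no source and all $L^p$ norms are conserved, so the questions raised here by $w\ol\theta_z$ do not occur. Writing a kernel as an integral of heat kernels is a classical device \cite[Chapter~V]{St}. A Green's function in $z$ for the present linear equations was used by Grooms and Whitehead~\cite{GW} to bound the heat transport. Finally, horizontally averaged variance balances are familiar in the physics literature (see, e.g., \cite{JA}). The analysis in \cite{CGT} uses only the integral of this balance over $z$.

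\section{Main results}

We first fix the model and the notation. We then state the main theorem of \cite{CGT} and its two companions.

\subsection{The Model}
On the torus $\Omega=(\mathbb R/2\pi\mathbb Z)^3$, with $Ra=1$, the non-diffusive model at infinite Prandtl number is
\begin{align}
&\psi_z=\theta'+\Delta_hw, \label{e-1}\\
&-w_z=\Delta_h\omega, \label{e-2}\\
&\theta'_t+\bu\cdot\nabla_h\theta'+w\ol\theta_z=0, \label{e-3}\\
&(\ol{\theta'w})_z=\ol\theta_{zz}, \label{e-4}
\end{align}
where $\bu=(-\psi_y,\psi_x)$ and $\omega=\Delta_h\psi$. In particular $\nabla_h\cdot\bu=0$, and for weak solutions $\bu\cdot\nabla_h\theta'$ means $\nabla_h\cdot(\bu\theta')$. As in \cite[Definition 2.1]{CGT-3}, it is part of the notion of solution that $\theta'$, $\psi$ and $w$ have zero horizontal mean, and that $\ol\theta=\ol\theta(z,t)$ has zero mean in $z$. The \emph{diffusive model} is obtained on replacing \eqref{e-3} by
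\begin{equation}\label{e-eps}
\theta'_t+\bu\cdot\nabla_h\theta'+w\ol\theta_z=\varepsilon^2\Delta_h\theta'.
\end{equation}

\subsection{Notations}
We write $\bx=(x,y,z)$, $\bk=(k_1,k_2,k_3)$ and $k_h=(k_1,k_2)$. The mean of $f$ over $\Omega$ is $\av f$. The norms $\|\cdot\|_p$ of $L^p=L^p(\Omega)$, Fourier coefficients and convolutions all refer to the normalized measure. Functions of $z$ are regarded as functions on $\Omega$. Thus $|\av f|\le\|\ol f\|_p\le\|f\|_p$. Unless otherwise stated, $C$ is an absolute constant.

The space $H^s_h$ consists of the $f\in L^2$ with $\ol f=0$ and finite norm $\|(-\Delta_h)^{s/2}f\|_2$, and $(H^s_h)'$ is its dual. The space $\dot H^1(0,2\pi)$ consists of the periodic $H^1$ functions of $z$ with zero mean, and $H^{-1}(0,2\pi)$ is its dual. The symbol $C_w$ indicates weak continuity in time. Finally, let
\[
Y=\{\phi\in L^{6/5}:\nabla_h\phi\in L^{6/5}\},\qquad \|\phi\|_Y=\|\phi\|_{6/5}+\|\nabla_h\phi\|_{6/5},
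\]
and for $f\in L^6$ put
\[
\|f\|_*=\sup\{\av{f\phi}:\|\phi\|_Y\le1\}\le\|f\|_6 .
\]
By mollification, smooth functions are dense in $Y$.

\subsection{Statements of Main Results}
The first statement is \cite[Theorem 2.1]{CGT}, with its last sentence added.

\begin{theorem}[\textbf{Global weak solutions}]\label{thm-weak}
Let $\theta'_0\in L^6$ with $\ol{\theta'_0}=0$, and let $T>0$. There is exactly one solution $(\theta',\ol\theta,\bu,w)$ of \eqref{e-1}--\eqref{e-4} such that $\theta'(0)=\theta'_0$ and
\begin{gather*}
\theta'\in L^\infty(0,T;L^6)\cap C_w([0,T];L^2),\\
\ol\theta\in L^2(0,T;\dot H^1(0,2\pi)),\qquad \Delta_h\bu,\ \Delta_hw\in L^\infty(0,T;L^6).
\end{gather*}
The four equations hold, respectively, in
\[
L^\infty(0,T;L^6),\quad L^\infty(0,T;(H^1_h)'),\quad L^2(0,T;(H^1_h)'),\quad L^2(0,T;H^{-1}(0,2\pi)).
\]
In addition, $\theta'\in C([0,T];L^6)$ and
\begin{equation}\label{growth}
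\sup_{0\le t\le T}\|\theta'(t)\|_6\le2\|\theta'_0\|_6+CT\|\theta'_0\|_2\big(\|\theta'_0\|_6^2+T\|\theta'_0\|_2^4\big).
\end{equation}
\end{theorem}

Sections \ref{sec-kernel} and \ref{sec-weak} contain the proof. The next two statements are \cite[Theorems 2.2 and 2.3]{CGT}, and we derive them in Sections \ref{sec-strong} and \ref{sec-limit}.

\begin{theorem}[\textbf{Global strong solutions}]\label{thm-strong}
If also $\nabla_h\theta'_0\in L^3$, then the solution in Theorem \ref{thm-weak} is strong, that is,
\begin{gather*}
\theta'\in C([0,T];L^2),\qquad \nabla_h\theta'\in L^\infty(0,T;L^3),\\
\ol\theta\in L^\infty(0,T;\dot H^1(0,2\pi)),\qquad (\bu,w)\in L^\infty(0,T;W^{1,3}(\Omega)),
\end{gather*}
and \eqref{e-1}, \eqref{e-2}, \eqref{e-3} hold in $L^\infty(0,T;H^1_h)$, $L^\infty(0,T;L^3)$, $L^2(\Omega\times(0,T))$, respectively. If data $\theta'_{0,n}$ of the same class tend to $\theta'_0$ in $L^2$, then their solutions tend to $(\theta',\ol\theta,\bu,w)$ in $L^\infty(0,T;Z)$, where
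\[
Z=L^2\times\dot H^1(0,2\pi)\times(H^2_h)^3 .
\]
\end{theorem}

Weak solutions of the diffusive model were constructed in \cite{CGT-3}. Of their definition we need only the equations and the regularity
\begin{equation}\label{class}
\theta'\in C([0,T];L^2)\cap L^2(0,T;H^1_h),\qquad\theta'_t\in L^2(0,T;(H^1_h)').
\end{equation}

\begin{theorem}[\textbf{Vanishing diffusivity}]\label{thm-limit}
Let $(\theta',\ol\theta,\bu,w)$ be as in Theorem \ref{thm-strong}. For $0<\varepsilon\le1$, let $(\theta'_\varepsilon,\ol\theta_\varepsilon,\bu_\varepsilon,w_\varepsilon)$ be a weak solution of the diffusive model. If $\theta'_\varepsilon(0)\to\theta'_0$ in $L^2$ as $\varepsilon\to0$, then these solutions tend to $(\theta',\ol\theta,\bu,w)$ in $L^\infty(0,T;Z)$. If $\|\theta'_\varepsilon(0)-\theta'_0\|_2\le\varepsilon$, then
\[
\sup_{0\le t\le T}\big\|(\theta'_\varepsilon,\ol\theta_\varepsilon,\bu_\varepsilon,w_\varepsilon)-(\theta',\ol\theta,\bu,w)\big\|_Z^2\le C\varepsilon^2,
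\]
with $C$ depending only on $T$, $\|\theta'_0\|_6$ and $\|\nabla_h\theta'_0\|_3$.
\end{theorem}

In the proofs we write $\rho=\theta'$, $\rho_0=\theta'_0$ and $g=\ol\theta_z$.

\section{A Kernel Estimate}\label{sec-kernel}

In Fourier variables, \eqref{e-1}--\eqref{e-2} become $ik_3\hat\psi=\hat\rho-|k_h|^2\hat w$ and $-ik_3\hat w=|k_h|^4\hat\psi$. When $\ol\rho=0$, their only solution with zero horizontal mean is given by
\begin{equation}\label{fourier}
\hat\psi(\bk)=\frac{-ik_3}{\sigma(\bk)}\hat\rho(\bk),\qquad(\hat\bu,\hat w)(\bk)=\frac{P(\bk)}{\sigma(\bk)}\hat\rho(\bk),
\end{equation}
where
\[
\sigma(\xi)=\xi_3^2+|\xi_h|^6,\qquad P(\xi)=(-\xi_2\xi_3,\ \xi_1\xi_3,\ |\xi_h|^4).
\]
Here and below, quotients by $\sigma(\bk)$ are set equal to zero at $\bk=0$.

Let $D_r\xi=(r\xi_1,r\xi_2,r^3\xi_3)$. We say that a polynomial $Q$ has \emph{weight} $d$ if $Q(D_r\xi)=r^dQ(\xi)$ for all $r>0$. Then $\sigma$ has weight $6$, $P$ has weight $4$, and $\xi_1P$, $\xi_2P$ have weight $5$.

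\begin{proposition}\label{prop-kernel}
There is a function $K:\Omega\to\mathbb R^3$ with Fourier coefficients $P(\bk)/\sigma(\bk)$ such that $K\in L^{3/2}$ and $\nabla_hK\in L^{6/5}$.
\end{proposition}

\begin{proof}
Let $Q$ have weight $d\ge2$. Then $S=Qe^{-\sigma}$ is a Schwartz function on $\mathbb R^3$ with $S(0)=0$. We claim that $H_r(\bx)=\sum_{\bk\in\mathbb Z^3}S(D_r\bk)e^{i\bk\cdot\bx}$ satisfies
\[
\|H_r\|_1\le C,\qquad\|H_r\|_\infty\le\sum_\bk|S(D_r\bk)|\le Cr^{-5}\qquad(r>0),
\]
with $C$ depending on $Q$. By Poisson summation, $H_r$ is a constant multiple of the periodization of the inverse Fourier transform of $S\circ D_r$. The $L^1(\mathbb R^3)$ norm of that transform does not depend on $r$, which gives the first bound. For the second, use $|S(\xi)|\le C\prod_j(1+\xi_j^2)^{-1}$ when $r\le1$, and $|S(D_r\bk)|\le C(r|\bk|)^{-5}$ when $r\ge1$ and $\bk\ne0$.

By interpolation, $\|H_r\|_q\le Cr^{5/q-5}$. Hence
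\[
\int_0^\infty\|H_r\|_q\,r^{5-d}\,dr\le C\int_0^1r^{5/q-d}\,dr+C\int_1^\infty r^{-d}\,dr<\infty\quad\text{if }1\le q<\frac5{d-1}.
\]
For such $q$, the function $6\int_0^\infty H_r\,r^{5-d}\,dr$ belongs to $L^q$. Its Fourier coefficients are
\[
6Q(\bk)\int_0^\infty e^{-r^6\sigma(\bk)}r^5\,dr=\frac{Q(\bk)}{\sigma(\bk)}.
\]
Apply this to the components of $P$, for which $q<5/3$ is allowed, and to those of $i\xi_1P$ and $i\xi_2P$, for which $q<5/4$ is allowed. The kernel is real because $P/\sigma$ is real and even.
\end{proof}

Write $(\bu[f],w[f])=K*f$. For every $f\in L^2$, the form of $P$ shows that $\nabla_h\cdot\bu[f]=0$ and $\ol{w[f]}=0$. H\"older's inequality and the definition of $\|\cdot\|_*$ give, for $f\in L^6$,
\begin{equation}\label{vel}
\|K*f\|_\infty\le C\|f\|_3,\qquad\|\nabla_hK*f\|_\infty\le C\|f\|_6,\qquad\|K*f\|_\infty\le C\|f\|_* .
\end{equation}

\section{Global existence and uniqueness of weak solutions}\label{sec-weak}

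This section contains the proof of Theorem \ref{thm-weak}.

\subsection{Reduction to a Scalar Equation}
Equation \eqref{e-4} says that $g-\ol{\rho w}$ does not depend on $z$, and $\av g=0$ by periodicity. So we define
\[
g[f]=\ol{f\,w[f]}-\av{f\,w[f]},\qquad F[f]=w[f]\,g[f].
\]
Consider any solution in the class of Theorem \ref{thm-weak}. Then $\rho\in C_w([0,T];L^6)$, $(\bu,w)=K*\rho$ and $g=g[\rho]$. Each term of \eqref{e-3} has zero horizontal mean, so that equation may be tested against all smooth functions, and not only against those in $H^1_h$. Thus, in the sense of distributions,
\begin{equation}\label{scalar}
\rho_t+\nabla_h\cdot(\bu[\rho]\rho)=-F[\rho],\qquad\rho(0)=\rho_0 .
\end{equation}
We shall prove that \eqref{scalar} has exactly one solution in $C_w([0,T];L^6)$, and return to the full system in Subsection \ref{sub-reg}. Let $B_R=\{f\in L^6:\|f\|_6\le R\}$.

\begin{lemma}\label{lem-source}
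For $f,f_1,f_2\in B_R$ we have $\|g[f]\|_6\le CR^2$, $\|F[f]\|_6\le CR^3$ and
\[
\|F[f_1]-F[f_2]\|_6\le CR^2\|f_1-f_2\|_* .
\]
\end{lemma}

\begin{proof}
The first two bounds follow from $\|w[f]\|_\infty\le CR$. Put $\delta=f_1-f_2$ and $w_i=w[f_i]$, so that $f_1w_1-f_2w_2=\delta w_1+f_2w[\delta]$. If $\chi$ depends only on $z$, then $\|w_1\chi\|_Y\le CR\|\chi\|_{6/5}$ by \eqref{vel}. Therefore
\[
\av{\ol{\delta w_1}\,\chi}=\av{\delta\,w_1\chi}\le CR\|\delta\|_*\|\chi\|_{6/5},
\]
which means that $\|\ol{\delta w_1}\|_6\le CR\|\delta\|_*$. Also $\|f_2w[\delta]\|_6\le CR\|\delta\|_*$ by \eqref{vel}. Hence $\|g[f_1]-g[f_2]\|_6\le CR\|\delta\|_*$. Now apply \eqref{vel} to
\[
F[f_1]-F[f_2]=w_1\,(g[f_1]-g[f_2])+w[\delta]\,g[f_2].\qedhere
\]
\end{proof}

\subsection{Transport within Horizontal Planes}
Let $\eta\in C_w([0,T];L^6)$ take values in $B_R$, and let $\bb=\bu[\eta]$. Since $K,\nabla_hK\in L^{6/5}$ and translations are continuous in $L^{6/5}$, both $\bb$ and $\nabla_h\bb$ are continuous on $[0,T]\times\Omega$. By \eqref{vel}, they are bounded by $CR$.

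Let $X_{t,s}(\bx)$ be the position at time $t$ of the trajectory of $(\bb,0)$ that passes through $\bx$ at time $s$. This is a planar ordinary differential equation with parameter $z$. By the classical theory \cite[Chapter V]{Ha}, $X_{t,s}(\bx)$ and its first derivatives in $t,s,x,y$ are jointly continuous, and
\begin{equation}\label{flow}
|\nabla_hX_{t,s}|\le e^{CR|t-s|}.
\end{equation}
Since $\nabla_h\cdot\bb=0$, the map $X_{t,s}$ restricts to an area-preserving diffeomorphism of each horizontal plane. Composition with it therefore preserves horizontal means, $L^p$ norms, and functions of $z$.

\begin{lemma}\label{lem-transport}
Let $\bb$ be as above, and let $f,\bj\in L^\infty(0,T;L^6)$.
\begin{enumerate}
\item[(i)] If $\rho\in C_w([0,T];L^6)$ solves $\rho_t+\nabla_h\cdot(\bb\rho)=f+\nabla_h\cdot\bj$ in distributions, then
\[
\|\rho(t)\|_*\le e^{CRt}\Big(\|\rho(0)\|_*+\int_0^t(\|f\|_6+\|\bj\|_6)\,ds\Big).
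\]
\item[(ii)] If $\bj=0$, then for each $\rho_0\in L^6$ there is exactly one such solution with $\rho(0)=\rho_0$. It belongs to $C([0,T];L^6)$ and is given by
\begin{equation}\label{duhamel}
\rho(t)=\rho_0\circ X_{0,t}+\int_0^tf(s)\circ X_{s,t}\,ds .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By weak continuity, the equation is equivalent to the identities
\begin{equation}\label{weakform}
\av{\rho\varphi}\Big|_0^t=\int_0^t\av{\rho\,(\varphi_s+\bb\cdot\nabla_h\varphi)+f\varphi-\bj\cdot\nabla_h\varphi}\,ds
\end{equation}
for $\varphi\in C^1([0,t]\times\Omega)$. By mollification in space, it is enough that $\varphi$, $\varphi_s$ and $\nabla_h\varphi$ be continuous. Given a smooth $\phi$, take $\varphi(s)=\phi\circ X_{t,s}$. This function is constant along trajectories, so $\varphi_s+\bb\cdot\nabla_h\varphi=0$. Moreover $\varphi(t)=\phi$, and $\|\varphi(s)\|_Y\le e^{CRt}\|\phi\|_Y$ by \eqref{flow}. The estimate follows.

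(ii) Uniqueness follows from (i). Define $\rho$ by \eqref{duhamel}. Then
\[
\av{\rho(t)\varphi(t)}=\Big\langle\Big(\rho_0+\int_0^tf(s)\circ X_{s,0}\,ds\Big)\,\big(\varphi(t)\circ X_{t,0}\big)\Big\rangle .
\]
Differentiating in $t$ and changing variables back gives \eqref{weakform}. The map $t\mapsto\phi\circ X_{s,t}$ is continuous into $L^6$ when $\phi$ is continuous, hence by density for every $\phi\in L^6$. So $\rho\in C([0,T];L^6)$ by dominated convergence.
\end{proof}

\subsection{Local Existence and Uniqueness}
The ball $B_R$ is complete for the distance $\|f_1-f_2\|_*$. Indeed, a Cauchy sequence has a subsequence that converges weakly in $L^6$ to a point of $B_R$, and $\|\cdot\|_*$ is weakly lower semicontinuous. Hence
\[
\mathcal X=C\big([0,\tau];(B_R,\|\cdot\|_*)\big)
\]
is a complete metric space under the uniform distance. Its elements are weakly continuous in $L^6$, because $Y$ is dense in $L^{6/5}$.

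Let $\rho_0\in B_{R/2}$. For $\eta\in\mathcal X$, let $\Phi\eta=\rho\in C([0,\tau];L^6)$ be the solution of
\[
\rho_t+\nabla_h\cdot(\bu[\eta]\rho)=-F[\eta],\qquad\rho(0)=\rho_0 .
\]
By \eqref{duhamel} and Lemma \ref{lem-source}, $\|\rho(t)\|_6\le R/2+C\tau R^3$. Thus $\Phi$ maps $\mathcal X$ into itself if $C\tau R^2\le1/2$. If $\rho_i=\Phi\eta_i$, then $\delta=\rho_1-\rho_2$ solves
\[
\delta_t+\nabla_h\cdot(\bu[\eta_1]\delta)=F[\eta_2]-F[\eta_1]+\nabla_h\cdot(\bu[\eta_2-\eta_1]\rho_2).
\]
Lemma \ref{lem-transport}(i), Lemma \ref{lem-source} and \eqref{vel} give
\begin{equation}\label{contract}
\|\delta(t)\|_*\le e^{CRt}\Big(\|\delta(0)\|_*+C(R^2+R)\int_0^t\|\eta_1-\eta_2\|_*\,ds\Big).
\end{equation}
Here $\delta(0)=0$. So there is $\tau(R)>0$ such that $\Phi$ is a contraction of $\mathcal X$ for every $\tau\le\tau(R)$. Its fixed point solves \eqref{scalar} on $[0,\tau]$.

Now take two solutions of \eqref{scalar} in $C_w([0,T];L^6)$, and choose $R$ so that both stay in $B_{R/2}$. By Lemma \ref{lem-transport}(ii), both belong to $C([0,T];L^6)$ and restrict to fixed points of $\Phi$. They therefore agree up to time $\min\{T,\tau(R)\}$. Repeating the argument finitely many times shows that they agree on $[0,T]$.

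\subsection{The Global Bound}
The existence time above depends only on a bound for the $L^6$ norm of the datum. For global existence it therefore suffices to prove \eqref{growth} whenever $\rho\in C([0,T];L^6)$ solves \eqref{scalar}. Let $X$ be the flow of $\bu[\rho]$. By \eqref{duhamel},
\begin{equation}\label{lagr}
\rho(t)\circ X_{t,0}=\rho_0-\int_0^tg(s)\,\big(w(s)\circ X_{s,0}\big)\,ds .
\end{equation}
Put $c(t)=\av{\rho w}$, so that $\ol{\rho w}=g+c$. We differentiate the square of \eqref{lagr} in time and take the horizontal mean. Since the flow preserves horizontal means, we obtain the variance balance
\begin{equation}\label{layer}
\partial_t\ol{\rho^2}=-2g\,\ol{\rho w}=-2g^2-2cg\qquad\text{in }L^3(0,2\pi).
\end{equation}

We use \eqref{layer} twice. First average it in $z$. Since $\av g=0$, this gives $\|\rho(t)\|_2\le a:=\|\rho_0\|_2$. As $\|w\|_2\le\|\rho\|_2$ by \eqref{fourier}, it follows that $|c|\le a^2$. Next, fix $z$, use $-2g^2-2cg\le-g^2+c^2$, and integrate in time:
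\begin{equation}\label{key}
\int_0^Tg(z,t)^2\,dt\le\ol{\rho_0^2}(z)+Ta^4\qquad\text{for a.e. }z .
\end{equation}

Let $M=\sup_{[0,T]}\|\rho\|_6$. By \eqref{vel} and interpolation, $\|w\|_\infty\le C\|\rho\|_3\le C(aM)^{1/2}$. So \eqref{lagr}, \eqref{key} and the Cauchy--Schwarz inequality yield
\[
|\rho(t)\circ X_{t,0}|\le|\rho_0|+C(aMT)^{1/2}\big(\ol{\rho_0^2}+Ta^4\big)^{1/2}\qquad\text{a.e. in }\Omega .
\]
Take $L^6$ norms, and note that $\|\ol{\rho_0^2}\|_3\le\|\rho_0\|_6^2$. We find
\begin{align*}
M&\le\|\rho_0\|_6+C(aMT)^{1/2}\big(\|\rho_0\|_6^2+Ta^4\big)^{1/2}\\
&\le\|\rho_0\|_6+\tfrac12M+CaT\big(\|\rho_0\|_6^2+Ta^4\big).
\end{align*}
This is \eqref{growth}, and the solution of \eqref{scalar} is global.

\subsection{Return to the Full System}\label{sub-reg}
Since $\ol{\rho_0}=0$ and $\ol w=0$, the horizontal mean of \eqref{lagr} gives $\ol\rho=0$. Define $\psi,\bu,w$ by \eqref{fourier}, and let $\ol\theta$ be the primitive of $g[\rho]$ with zero mean. Then \eqref{e-1}--\eqref{e-4} hold in distributions, and only the function spaces remain to be checked.

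We use the following form of the Marcinkiewicz theorem, transferred to the torus \cite[Corollary 5.2.5 and Theorem 3.6.7]{Gr}: \emph{if $m\in C^\infty(\mathbb R^3)$ and $\xi^\alpha\partial^\alpha m$ is bounded for each $|\alpha|\le3$, then $(m(\bk))_{\bk\in\mathbb Z^3}$ is a Fourier multiplier on $L^p(\Omega)$ for $1<p<\infty$.} If $Q$ has weight $6$, each function $\xi^\alpha\partial^\alpha(Q/\sigma)$ is smooth away from the origin and invariant under $D_r$, hence bounded. After a smooth cutoff near the origin, we conclude that
\begin{equation}\label{mult}
Q(\bk)/\sigma(\bk)\text{ is an $L^p$ multiplier, $1<p<\infty$, if $Q$ has weight $6$.}
\end{equation}

By \eqref{fourier} and \eqref{mult}, $\Delta_h\bu$, $\Delta_hw$ and $\psi_z$ belong to $L^\infty(0,T;L^6)$, so \eqref{e-1} holds in that space. Both $\Delta_h\omega=\nabla_h\times\Delta_h\bu$ and $\nabla_h\cdot(\bu\rho)$ are sums of horizontal derivatives of functions in $L^\infty(0,T;L^2)$, and $wg\in L^\infty(0,T;L^6)$. So \eqref{e-2} and \eqref{e-3} hold in $L^\infty(0,T;(H^1_h)')$. Finally, $g$ and $\ol{\rho w}$ belong to $L^\infty(0,T;L^6)$. Hence $\ol\theta\in L^\infty(0,T;\dot H^1(0,2\pi))$, and \eqref{e-4} holds in $L^\infty(0,T;H^{-1}(0,2\pi))$. Theorem \ref{thm-weak} is proved.\qed

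\begin{remark}
Continuous dependence is obtained in \cite{CGT} for strong solutions only. It also holds for weak solutions: if $\rho_{0,n}\to\rho_0$ in $L^6$, then $\rho_n\to\rho$ in $C([0,T];L^6)$. Indeed, by \eqref{growth} all these solutions stay in one ball $B_R$. The derivation of \eqref{contract} applies on $[0,T]$ with $\eta_1=\rho_1=\rho_n$ and $\eta_2=\rho_2=\rho$, so Gr\"onwall's inequality gives $\sup_t\|\rho_n-\rho\|_*\to0$. Then $F[\rho_n]\to F[\rho]$ in $C([0,T];L^6)$ by Lemma \ref{lem-source}. By \eqref{vel} the velocities converge uniformly, and hence so do their flows $X^n$. By density, $\phi\circ X^n_{s,t}\to\phi\circ X_{s,t}$ in $L^6$, uniformly in $s$ and $t$, for each $\phi\in L^6$. The claim now follows from \eqref{duhamel} and dominated convergence.
\end{remark}

\section{Global Well-Posedness of Strong Solutions}\label{sec-strong}

We turn to Theorem \ref{thm-strong}. No new construction is required, since the regularity can be read from \eqref{duhamel}.

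\subsection{Propagation of Regularity}
Let $R$ be the right-hand side of \eqref{growth}. By \eqref{flow},
\[
\|\nabla_h(\phi\circ X_{s,t})\|_3\le e^{CRT}\|\nabla_h\phi\|_3
\]
for smooth $\phi$, and by density whenever $\phi,\nabla_h\phi\in L^3$. Also $\|\nabla_hF[\rho]\|_3=\|g\nabla_hw\|_3\le CR^3$. Thus \eqref{duhamel} gives
\begin{equation}\label{grad}
\|\nabla_h\rho(t)\|_3\le e^{CRT}\big(\|\nabla_h\rho_0\|_3+CTR^3\big),\qquad0\le t\le T .
\end{equation}
Each component of $\xi_3P$ has the form $\xi_1Q_1+\xi_2Q_2$ with $Q_1,Q_2$ of weight $6$. So \eqref{mult} gives $\|\partial_z(\bu,w)\|_3\le C\|\nabla_h\rho\|_3$. With \eqref{vel}, this shows that $(\bu,w)\in L^\infty(0,T;W^{1,3})$, and that \eqref{e-2} and \eqref{e-3} hold in $L^\infty(0,T;L^3)$. Equation \eqref{e-1} holds in $L^\infty(0,T;H^1_h)$, because the maps from $\rho$ to $\psi_z$ and $\Delta_hw$ have bounded symbols. The remaining regularity was proved in Section \ref{sec-weak}.

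\subsection{Continuous Dependence on Initial Data}
The following estimate is the $L^2$ comparison argument of \cite[Sections 5.2 and 6]{CGT}. We carry it out once, for all $\varepsilon\ge0$.

\begin{proposition}\label{prop-stab}
Let $(\rho,\ol\theta,\bu,w)$ be a strong solution of \eqref{e-1}--\eqref{e-4}. Let $\varepsilon\ge0$, and consider a second solution, of \eqref{e-1}, \eqref{e-2}, \eqref{e-4} and \eqref{e-eps}, whose fluctuation $\tilde\rho$ lies in the class \eqref{class}. Put $E=\|\tilde\rho(0)-\rho_0\|_2^2+\varepsilon^2$. Then, on $[0,T]$, the squared distance in $Z$ between the two solutions is at most $C_0E(1+E)$, where $C_0$ depends only on $T$, $\|\rho_0\|_6$ and $\|\nabla_h\rho_0\|_3$.
\end{proposition}

\begin{proof}
We need three bounds:
\begin{equation}\label{aux}
\|K*f\|_6\le C\|f\|_2,\qquad\big\|\ol{w[f]^2}\big\|_\infty\le C\|f\|_2^2,\qquad\|\bu[f]\|_\infty\le C\|\nabla_hf\|_2 .
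\end{equation}
The first is Young's inequality with $K\in L^{3/2}$. The second follows from Parseval's identity in $(x,y)$ and the Cauchy--Schwarz inequality in $k_3$, since $|k_h|^4/\sigma(\bk)\le(1+k_3^2)^{-1/3}$. The third follows from the Cauchy--Schwarz inequality in $\bk$, since $|k_3|/\sigma\le\sigma^{-1/2}$ and
\[
\sum_{k_h\ne0}\sum_{k_3}\sigma(\bk)^{-1}\le C\sum_{k_h\ne0}|k_h|^{-3}<\infty .
\]

Set $\delta=\tilde\rho-\rho$, $(\tilde\bu,\tilde w)=K*\tilde\rho$, $(\bU,W)=K*\delta$ and $G=g[\tilde\rho]-g[\rho]$. Then $G$ equals $\ol{\delta\tilde w+\rho W}$ minus its mean. Using the second bound in \eqref{aux}, we get
\begin{equation}\label{G}
\|G\|_2\le C\|\delta\|_2(\|\rho\|_2+\|\delta\|_2),\qquad\|G\|_2^2=\av{G\,(\delta\tilde w+\rho W)}.
\end{equation}
The difference of the temperature equations is
\[
\delta_t+\tilde\bu\cdot\nabla_h\delta+\bU\cdot\nabla_h\rho+Wg+\tilde wG=\varepsilon^2\Delta_h(\rho+\delta).
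\]
Since $\delta$ lies in the class \eqref{class}, the pairing of $\delta_t$ with $\delta$ equals $\frac12\frac d{dt}\|\delta\|_2^2$ \cite[Chapter III, Lemma 1.2]{Te}. For a.e.\ $t$, the field $\tilde\bu$ is bounded by \eqref{aux} and divergence free, so $\av{(\tilde\bu\cdot\nabla_h\delta)\delta}=0$. The identity in \eqref{G} and the first bound in \eqref{aux} now give
\begin{align*}
\frac12\frac d{dt}\|\delta\|_2^2
&=-\varepsilon^2\av{\nabla_h(\rho+\delta)\cdot\nabla_h\delta}-\av{(\bU\cdot\nabla_h\rho+Wg)\delta}-\|G\|_2^2+\av{G\rho W}\\
&\le\frac{\varepsilon^2}4\|\nabla_h\rho\|_2^2+C\big(\|\nabla_h\rho\|_3+\|g\|_3+\|\rho\|_3^2\big)\|\delta\|_2^2 .
\end{align*}
The coefficients are bounded by \eqref{growth}, \eqref{grad} and Lemma \ref{lem-source}. So $\|\delta(t)\|_2^2\le C_0E$ by Gr\"onwall's inequality. The other components of the difference are controlled by \eqref{G} and by $\|\Delta_h(\bU,W)\|_2\le C\|\delta\|_2$.
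\end{proof}

Strong solutions lie in the class \eqref{class}. We may therefore apply Proposition \ref{prop-stab} with $\varepsilon=0$, taking for $\tilde\rho$ the solution with datum $\theta'_{0,n}$. The constant $C_0$ does not depend on $n$, and $E\to0$. This completes the proof of Theorem \ref{thm-strong}.\qed

\section{Vanishing Diffusivity Limit}\label{sec-limit}

To prove Theorem \ref{thm-limit}, apply Proposition \ref{prop-stab} with $\tilde\rho=\theta'_\varepsilon$. If $\theta'_\varepsilon(0)\to\theta'_0$ in $L^2$, then $E\to0$ as $\varepsilon\to0$, which gives the convergence. If $\|\theta'_\varepsilon(0)-\theta'_0\|_2\le\varepsilon\le1$, then $E(1+E)\le6\varepsilon^2$, which gives the rate.\qed

\end{document}
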